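\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[An integral test for the number variance]{An integral test for the number variance of random points on the unit torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aistleitner, H\"ormann and Manskova recently proved that the number variance of i.i.d.\ uniform points on the torus almost surely satisfies $V_N(s)\sim Ns$ uniformly for $s=o(1/\log\log N)$, and that this fails at $s=\eps/\log\log N$. We prove an integral test of Kolmogorov--Erd\H{o}s type for the deviations of $V_N(s)$ from its mean, valid on all scales $0<s\le1/2$. For a fixed relative error it gives an explicit necessary and sufficient condition on the range of $s$. We also determine the exact almost sure upper and lower envelopes of $V_N(s)$. They follow the classical law of the iterated logarithm between the scales $N^{-2}\log\log N$ and $1/\log\log N$, with a transition at each end.
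\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $X_1,X_2,\dots$ be independent uniform points on the torus $\mathbb R/\mathbb Z$, and let $S_N(x,s)$ count the indices $i\le N$ with $X_i\in(x,x+s]$. The number variance is
$$
V_N(s)=\int_0^1(S_N(x,s)-Ns)^2\,dx .
$$
Since $V_N(s)=V_N(1-s)$, we always take $0<s\le 1/2$. The mean of $V_N(s)$ is $Ns(1-s)$, and our subject is the almost sure size of the relative errors
$$
R_N(s)=\frac{V_N(s)}{Ns(1-s)}-1,\qquad R_N^*(s)=\sup_{0<r\le s}|R_N(r)| .
$$
Throughout, $N$ is large and $L=L_N=\log\log N$.

Random points are the standard against which the number variance of arithmetic sequences is measured. Li and Yesha \cite{LY} and Aistleitner and Yesha \cite{AY} proved the ``Poissonian'' relation $V_N(s)\sim Ns$ for almost all dilates of many integer sequences, and \cite{AY} led to the question of how far this relation extends in the random case. Aistleitner, H\"ormann and Manskova \cite[Theorem 2]{AHM} showed that almost surely it holds uniformly for $s\le g(N)/L$ whenever $g(N)\downarrow0$. They also showed that at $s=\eps/L$ the relative error exceeds some $\eta(\eps)>0$ infinitely often. Their theorem gives neither the size of the error below the threshold nor the best $\eta(\eps)$, and a law of the iterated logarithm (LIL) appears there only as a heuristic.

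Sharp results are known on some particular scales. For fixed $s$, the number variance is the squared norm of an i.i.d.\ sum in a Hilbert space, so the LIL of Kuelbs \cite{Ku} applies; see Einmahl \cite{Ei} for refinements. Up to normalization, $V_N(s)$ is also the integrated squared deviation of a kernel density estimator with bandwidth $s$. For that statistic on the real line, Gin\'e and Mason \cite{GM} proved an LIL for suitable polynomially decaying bandwidths. On the smallest scales the problem concerns the minimal spacing, which was treated by Devroye \cite{De}.

Our main result is an analogue of the Kolmogorov--Erd\H{o}s test \cite{Er} which covers all scales at once.

\begin{thm}\label{th1}
Let $(s_N)$ be a non-increasing sequence in $(0,1/2]$, let $\eta_N>0$, and put
$$
\kappa_N=1+\frac{L_N}{\log\big(e+L_N/(N^2s_N)\big)} .
$$
Let either $A_N=\{R_N^*(s_N)>\eta_N\}$ for all $N$, or $A_N=\{R_N(s_N)>\eta_N\}$ for all $N$. Suppose that $\p(A_N)\asymp p_N$ for a non-increasing sequence $(p_N)$. Then
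$$
\p(A_N\text{ infinitely often})=\begin{cases}0&\text{if }\sum_N\kappa_Np_N/N<\infty,\\ 1&\text{if }\sum_N\kappa_Np_N/N=\infty.\end{cases}
$$
In the convergence case it suffices that $\p(A_N)\ll p_N$.
\end{thm}

The order of $\p(A_N)$ is given by Lemma \ref{l:sup} below, or on the smallest scales by the Poisson process of Lemma \ref{l:pp}. For a fixed relative error the outcome is as follows. Let $\phi(v)=\sin^2(\pi v)/(\pi v)^2$ and $\psi(y)=-\log(1-y)-y$, with $\psi(y)=\infty$ for $y\ge1$, and define
$$
\Lambda(\theta)=\int_0^\infty\psi(2\theta\phi(v))\,dv,\qquad I(\eta)=\sup_{\theta<1/2}\big(\theta\eta-\Lambda(\theta)\big).
$$
Rate functions of this form are familiar from quadratic functionals of stationary Gaussian processes \cite{BD}.

\begin{thm}\label{th2}
Let $\eta>0$, and let $(s_N)$ be a non-increasing sequence in $(0,1/2]$. The probability that
\begin{equation}\label{ev}
\sup_{0<s\le s_N}\Big|\frac{V_N(s)}{Ns}-1\Big|>\eta
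\end{equation}
for infinitely many $N$ is $0$ or $1$, according as
$$
\sum_N\frac{\log\log N}{N}\,\sqrt{s_N}\,e^{-I(\eta)/s_N}
$$
converges or diverges.
\end{thm}

For example, write $\log_j$ for the $j$ times iterated logarithm and take
$$
s_N=\frac{I(\eta)}{\log_2N+\frac32\log_3N+\gamma\log_4N}.
$$
Then almost surely \eqref{ev} holds finitely often if $\gamma>1$, and infinitely often if $\gamma\le1$.

To describe the envelopes of $R_N$, put
$$
\mu_k(s)=\frac{2s}{1-s}\phi(ks),\qquad \Lambda_0(\theta)=\frac{e^{2\theta}-1}{2\theta}-1-\theta,
$$
and
\begin{equation}\label{K}
K(t)=K_{N,s}(t)=\begin{cases}\sum_{k\ge1}\psi(t\mu_k(s))&\text{if }s>N^{-1/5}\quad\text{(Gaussian case)},\\ N^2s\,\Lambda_0(t/N)&\text{if }s\le N^{-1/5}\quad\text{(Poisson case)}.\end{cases}
\end{equation}

\begin{thm}\label{th3}
Let $s=s_N$ be a non-increasing sequence in $(0,1/2]$, and let
$$
b_N^\pm=\inf_{t>0}\frac{L+K_{N,s}(\pm t)}{t}.
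$$
Then almost surely $\liminf R_N(s)/b_N^-=-1$. If $\kappa_N\to\infty$, then almost surely also
$$
\limsup_{N\to\infty}\frac{R_N(s)}{b_N^+}=\limsup_{N\to\infty}\frac{R_N^*(s)}{b_N^+}=1 .
$$
With $c\in(0,\infty)$, the normalizations behave as follows.
\begin{itemize}
\item[(a)] If $sL\to\infty$, then $b_N^+\sim\mu_1(s)L$ and $b_N^-\to1$.
\item[(b)] If $sL\to c$, then $b_N^\pm\to\eta_\pm(c)$, the positive solution of $I(\pm\eta)=c$.
\item[(c)] If $sL\to0$ and $N^2s/L\to\infty$, then $b_N^\pm\sim\sqrt{8sL/3}$.
\item[(d)] If $N^2s/L\to c$, then $b_N^\pm\sim Ns\inf_{\theta>0}(c^{-1}+\Lambda_0(\pm\theta))/\theta$.
\item[(e)] If $N^2s/L\to0$, then $Nb_N^+\sim2L/\log(L/(N^2s))$, and $b_N^-=Ns$ for large $N$.
\end{itemize}
\end{thm}

Theorem \ref{th2} contains the convergence part of \cite[Theorem 2]{AHM}, and by (b) the supremum of the admissible $\eta$ in its divergence part is $\eta_+(\eps)$. Part (c) confirms the heuristic LIL of \cite{AHM}, with the constant suggested by \cite{GM}. The condition $\kappa_N\to\infty$ means that $N^2s_N\ge(\log N)^{-o(1)}$. It cannot be omitted, because individual close pairs become visible below this scale: for $\alpha>0$, Theorem \ref{th1} gives
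\begin{equation}\label{floor}
\limsup_{N\to\infty}N R_N\big(N^{-2}(\log N)^{-\alpha}\big)=2\lfloor1/\alpha\rfloor\qquad\text{almost surely.}
\end{equation}
For downward deviations alone we prove the first order law of Theorem \ref{th3}, but no integral test.

The weight $\kappa_N$ has a simple meaning. A deviation of probability about $1/\log N$ survives the addition of about $N/\kappa_N$ new points. On most scales $\kappa_N\asymp L$, as for a random walk. On very small scales the deviation is caused by about $\kappa_N$ close pairs, and it lasts longer. The test requires probabilities up to constant factors, so we cannot afford a union bound over a grid of values of $s$. Instead we write $R_N(u)$, for $u\le s$, as an average of $R_N(s)$ and of auxiliary statistics with lighter tails. For the divergence part we prove a Borel--Cantelli lemma for symmetric events.

\section{The KMT approximation and two Poisson approximations}

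Write $\|x\|$ for the distance from $x$ to the nearest integer. For a real even $f\in L^2(\mathbb R/\mathbb Z)$ and $1\le n\le N$, let
$$
U_{N,n}(f)=\frac1N\sum_{i\le n}\ \sum_{i<j\le N}\Big(f(X_i-X_j)-\int f\Big),\qquad U_N(f)=U_{N,N}(f).
$$
Each summand is centered given either of its variables. Hence $NU_N(f)$ is a martingale, and
\begin{equation}\label{L2}
\E\, U_{N,n}(f)^2\le\sum_{k\ge1}\hat f(k)^2\le\frac12\int f^2 .
\end{equation}
With $\alpha_k=N^{-1/2}\sum_{j\le N}e^{2\pi ikX_j}$ we have $U_N(f)=\sum_{k\ge1}\hat f(k)(|\alpha_k|^2-1)$.

Let $f_s(x)=\frac2{1-s}(1-\|x\|/s)_+$. Then $\hat f_s(k)=\mu_k(s)$, $\sum_{k\ge1}\mu_k=1$ and $\mu_k\le\mu_1$. Expanding the square in $V_N(s)$ gives
\begin{equation}\label{RT}
R_N(s)=U_N(f_s)=\frac{2T_N(s)-N(N-1)s}{N(1-s)},\qquad T_N(s)=\sum_{i<j\le N}\Big(1-\frac{\|X_i-X_j\|}s\Big)_+ .
\end{equation}
The auxiliary statistics are $W_N(r)=U_N(g_r)$, where
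$$
g_r(x)=f_r(x)-\frac r2\,\partial_rf_r(x)=\Big(2-\frac{3\|x\|}r+O(r)\Big)\mathbf 1_{\{\|x\|<r\}} .
$$
Both $f_r$ and $g_r$ have total variation $O(1)$, so their Fourier coefficients are $O(1/k)$. Since $\partial_r(r^{-2}f_r)=-2r^{-3}g_r$, we have for all $u,s\in(0,1/2]$
\begin{equation}\label{avg}
R_N(u)=\frac{u^2}{s^2}R_N(s)+\int_u^s\frac{2u^2}{r^2}\,W_N(r)\,\frac{dr}r .
\end{equation}

We compare distributions by
$$
\Delta(X,Y)=\sup_{y\in\mathbb R}|\E(X-y)_+-\E(Y-y)_+| .
$$
Clearly $\Delta(X,Y)\le\E|X-Y|$ under any coupling, and $\Delta(-X,-Y)=\Delta(X,Y)$ for centered variables. Taking a difference quotient in $y$ gives
\begin{equation}\label{transfer}
\p(X>y)\ge\p(Y\ge y+h)-2\Delta(X,Y)/h\qquad(h>0).
\end{equation}

Let $Z_1,Z_2,\dots$ be independent standard exponential variables, and let $G(f)=\sum_{k\ge1}\hat f(k)(Z_k-1)$. The first lemma is a variant of \cite[Theorem 1]{AHM}.

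\begin{lem}[Gaussian approximation]\label{l:G}
Suppose that $\hat f(k)\ll1/k$. Let $\beta\ge\beta'$ be the roots of $z^2-\rho z-\rho(1-\rho)$, where $\rho=n/N$, and let $G'(f)$ be an independent copy of $G(f)$. Then
$$
\Delta\big(U_{N,n}(f),\ \beta G(f)+\beta'G'(f)\big)\ll N^{-1/7}.
$$
Here $\beta^2+\beta'^2\le2n/N$, and $(\beta,\beta')=(1,0)$ if $n=N$.
\end{lem}

\begin{proof}
By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, a sample of size $n$ can be coupled with a Brownian bridge $B$ so that
$$
\p\Big(\sup_x\Big|\sum_{j\le n}\mathbf 1_{[0,x]}(X_j)-nx-\sqrt nB(x)\Big|>c_1\log n+u\Big)\le c_2e^{-c_3u}
$$
for all $u>0$, with absolute constants. Apply this separately to $X_1,\dots,X_n$ and to $X_{n+1},\dots,X_N$, and integrate by parts. Let $\alpha_k'$ be the part of $\alpha_k$ with $j>n$. We obtain independent standard complex Gaussian variables $a_k,a_k'$ with
$$
\alpha_k=\sqrt\rho\,a_k+\sqrt{1-\rho}\,a_k',\qquad\alpha_k'=\sqrt{1-\rho}\,a_k',
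$$
up to errors of $L^2$ norm $O(kN^{-1/2}\log N)$. Substitute these expressions in
$$
U_{N,n}(f)=\sum_{k\ge1}\hat f(k)\big(|\alpha_k|^2-|\alpha_k'|^2-\rho\big).
$$
The terms with $k\le N^{1/3}$ give an $L^1$ error $O(N^{-1/6}\log N)$. The sum over $k>N^{1/3}$ has $L^2$ norm $O(N^{-1/6})$, both before and after the substitution. The resulting Hermitian form in $(a_k,a_k')$ has trace $\rho$ and determinant $-\rho(1-\rho)$. Diagonalizing it proves the lemma.
\end{proof}

Poisson limits for short interpoint distances go back to \cite{SB,JJ}. We need two quantitative versions.

\begin{lem}[Compound Poisson approximation]\label{l:Q}
Let $|f|\le2$, with $f(x)=0$ for $\|x\|>r$. Let $Q_{N,n}(f)$ be the centered compound Poisson variable with
$$
\log\E e^{tQ_{N,n}(f)}=\frac{N^2-(N-n)^2}2\int\big(e^{tf/N}-1-tf/N\big).
$$
Then $\Delta(U_{N,n}(f),Q_{N,n}(f))\ll r^{3/4}+\sqrt{r/N}$.
\end{lem}

\begin{proof}
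For real $t$ let $h=e^{itf/N}-1$. Given $X_1,\dots,X_j$, the characteristic function of $N^{-1}\sum_{l\le j}f(X_l-X_{j+1})$ is
$$
\varphi_j=\int\prod_{l\le j}(1+h(X_l-x))\,dx .
$$
With $\gamma(y)=\sum_{k\ne0}|\hat h(k)|^2e^{2\pi iky}$ we have
$$
\E\varphi_j=(1+\hat h(0))^j,\qquad\E|\varphi_j|^2=\int\big(|1+\hat h(0)|^2+\gamma(y)\big)^j\,dy .
$$
The expression in the last bracket is an autocorrelation of $e^{itf/N}$, so its modulus is at most $1$. Also $|1+\hat h(0)|\le1$ and $\int\gamma=0$. Taylor's formula therefore gives, for $j<N$,
$$
\E|\varphi_j-\E\varphi_j|^2\le j^2\int|\gamma|^2\le j^2\|h\|_1^2\|h\|_2^2\ll t^4r^3/N^2 .
$$
Moreover $|\E\varphi_j-e^{j\hat h(0)}|\le j|\hat h(0)|^2\ll t^2r^2/N$. Thus $\E|\varphi_j-e^{j\hat h(0)}|\ll t^2r^{3/2}/N$.

Reverse the order of the points, so that $U_{N,n}$ involves the pairs $(l,j+1)$ with $N-n\le j<N$, and condition successively. We find that the characteristic function of $U_{N,n}(f)$ is within $O(t^2r^{3/2})$ of that of a variable $Q$. This $Q$ is defined like $Q_{N,n}(f)$, with the factor before the integral reduced by $n/2$. The identity $|x|=\frac2\pi\int_0^\infty(1-\cos tx)t^{-2}dt$ and the equality of the means give
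$$
\Delta(U_{N,n}(f),Q)\ll\int_0^\infty\min(r^{3/2},t^{-2})\,dt\ll r^{3/4}.
$$
Finally, $Q_{N,n}(f)$ is distributed as $Q$ plus an independent centered variable of variance $O(r/N)$.
\end{proof}

Given $(N,s)$, we now choose models $Y^{(n)}$ for $U_{N,n}(f_s)$ and $\widetilde W(r)$ for $W_N(r)$, where $r\le\min(2s,1/2)$. In the Gaussian case they are given by Lemma \ref{l:G}. In the Poisson case we take
$$
Y^{(n)}=Q_{N,n}\big(2(1-\|x\|/s)_+\big),\qquad\widetilde W(r)=Q_{N,N}\big((2-3\|x\|/r)\mathbf 1_{\{\|x\|<r\}}\big).
$$
By \eqref{L2}, simplifying the kernels in this way costs $O(s^{3/2})$. Put $Y=Y^{(N)}$. In both cases
\begin{equation}\label{app}
\Delta(R_N(s),Y),\quad\Delta(U_{N,n}(f_s),Y^{(n)}),\quad\Delta(W_N(r),\widetilde W(r))\ \ll\ \sqrt s\,N^{-1/30}.
\end{equation}
We have $\log\E e^{tY}=K(t)$, with $K$ as in \eqref{K}. Also $\Var Y\asymp s$, and $\Var Y\sim4s/3$ as $s\to0$.

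\begin{lem}[Close pairs]\label{l:pp}
Let $\Pi_n$ be Poisson processes of intensity $n(n-1)$ on $[0,a]$, increasing in $n$ with independent increments. They can be coupled with the sample so that, with probability $1-O(M^3a^2)$,
$$
\{\|X_i-X_j\|:i<j\le n\}\cap[0,a]=\Pi_n\qquad\text{for all }n\le M .
$$
\end{lem}

\begin{proof}
Condition on $X_1,\dots,X_n$, and let $\nu$ of these points have a neighbor within distance $2a$. Then $\E\nu\le4an^2$. With probability $2a(n-\nu)$, the point $X_{n+1}$ falls within $a$ of one of the other $n-\nu$ points. It then creates exactly one new distance in $[0,a]$, which is uniformly distributed. Any other way of creating such a distance has probability at most $2a\nu$. So the conditional law of the new distances is within $O(a\nu+a^2n^2)$, in total variation, of a Poisson process of intensity $2n$. Couple successively and sum over $n<M$.
\end{proof}

\section{Estimates for the distribution of the number variance}

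Call $(N,s)$ \emph{dense} if $N^2s\ge10^{-5}L$, and \emph{sparse} if $N^2s\le10^{-4}L$. The two ranges overlap. Let $\kappa$ be the weight of Theorem \ref{th1} for $(N,s)$. In the dense range $\kappa\asymp L$.

In the sparse range, Lemma \ref{l:pp} with $M\ll N$ and $a\ll s$ has error $O(N^{-1/2})$. With $z=L/(N^2s)\ge10^4$ we also have
\begin{equation}\label{ktau}
\frac{\kappa}{N^2s}\ge\frac z{\log(e+z)}\ge\max\big(1000,\sqrt{e+z}\big).
\end{equation}
A Poisson variable $D$ of mean $\lambda$ satisfies $\p(D\ge j)\le(e\lambda/j)^j$ for $j\ge\lambda$. So in the sparse range, with $C_0=e^9$,
\begin{equation}\label{poi}
\p(D>C_0\kappa)\le(e+z)^{-C_0\kappa/2}\le e^{-5L}\qquad\text{if }\lambda\le e^8N^2s .
\end{equation}

In the dense range we use exponential tilting. Let $J(x)=\sup_t(tx-K(t))$. For $x>0$ the supremum is attained at the unique $t>0$ with $K'(t)=x$, and $J$ increases continuously from $0$ to $\infty$.

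\begin{lem}[Tails at one scale]\label{l:tail}
Let $(N,s)$ be dense, and let $x>0$ satisfy $L/10\le J(x)\le10L$. Define $t,\sigma,q$ by
$$
K'(t)=x,\qquad\sigma^2=K''(t),\qquad q=\frac{e^{-J(x)}}{t\sigma}.
$$
Then $tx\asymp L$, $t^2s\ll L$ and $\sqrt L\ll t\sigma\ll L$. Moreover
$$
\p(R_N(s)>x)\gg q,\qquad\p(\pm Y>y)\ll q\,e^{-t(y-x)}\quad(y\in\mathbb R).
$$
\end{lem}

\begin{proof}
The power series of $K$ starts at $t^2$ and has nonnegative coefficients. Hence
\begin{equation}\label{ps}
K(-t)\le K(t)\le tx/2,\qquad t^2\Var Y\le tx\le t^2\sigma^2 .
\end{equation}
This gives $J(x)\le tx\le2J(x)$, $t^2s\ll L$ and $t\sigma\gg\sqrt L$. Since $(N,s)$ is dense, also $t\ll N$.

Let $\p_\pm$ be the measure with density $e^{\pm tY-K(\pm t)}$. Under it $Y$ has variance $\sigma_\pm^2=K''(\pm t)$, and under $\p_+$ it has mean $x$. We claim that $t\sigma\ll L$, and that for some constant $C$
\begin{equation}\label{loc}
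\begin{gathered}
\sup_y\p_\pm\Big(y\le Y\le y+\frac1t\Big)\ll\frac1{t\sigma_\pm},\qquad
\p_+\Big(\frac1t\le Y-x\le\frac Ct\Big)\gg\frac1{t\sigma},\\
e^{K(-t)}/\sigma_-\ll e^{K(t)}/\sigma .
\end{gathered}
\end{equation}

In the Poisson case, $t\ll N$ gives $\sigma_\pm^2\asymp s$. Under $\p_\pm$ the variable $Y$ is shifted compound Poisson with jumps at most $2/N$. By the Berry--Esseen theorem, its distribution function is within $O(1/(N\sigma_\pm))=O(1/(t\sigma_\pm))$ of the normal one with the same mean and variance. The claims follow if $C$ is large.

In the Gaussian case, $Y+1$ is a sum of independent exponential variables under $\p_\pm$, so it has a log-concave density. A log-concave density with mean $0$ and variance $1$ is bounded by an absolute constant, and is at least $c$ on $[-c,c]$ for an absolute $c>0$ \cite[Theorem 5.14]{LV}. This proves the first line of \eqref{loc}. Next, $\sigma_\pm^2=\sum\mu_k^2/(1\mp t\mu_k)^2$ and $tx=\sum(t\mu_k)^2/(1-t\mu_k)$. Therefore
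$$
t^2\sigma^2\le\frac{tx}{1-t\mu_1}\le tx(2+tx),\qquad
\frac{\sigma}{\sigma_-}\le\frac{1+t\mu_1}{1-t\mu_1}\le e^{2+K(t)-K(-t)},
$$
which proves the remaining claims.

Now use
$$
\p(\pm Y>y)=e^{K(\pm t)-ty}\,\E_\pm\big[e^{-t(\pm Y-y)};\ \pm Y>y\big].
$$
Splitting into intervals of length $1/t$ and applying \eqref{loc} gives the upper bound. In the same way \eqref{loc} gives $\p(Y\ge x+1/t)\gg q$. The lower bound for $R_N(s)$ follows from \eqref{transfer} and \eqref{app}.
\end{proof}

We turn to the supremum over scales.

\begin{lem}\label{l:W}
There is an absolute $s_0\in(0,1/4)$ such that, for $s\le s_0$, $s\le a\le1.001s$ and $y,t>0$,
$$
\E\big(R_N^*(a)-(2a^2/s^2-1)y\big)_+\ll\E(|Y|-y)_++\frac Lt\,e^{\widetilde K(t)-ty}+\sqrt s\,e^{-15L}.
$$
Here $\widetilde K(t)=K(t/1.01)$ in the Gaussian case, and $\widetilde K(t)=\frac45K(t)$ in the Poisson case.
\end{lem}

\begin{proof}
We first show that
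\begin{equation}\label{light}
\log\E e^{\pm t\widetilde W(r)}\le\widetilde K(t)\qquad(r\le a).
\end{equation}
In the Poisson case this follows by comparing power series, since for $j\ge2$
$$
\int_0^1|2-3u|^jdu=\frac{2^{j+1}+1}{3(j+1)}\le\frac34\int_0^1(2u)^jdu .
$$
In the Gaussian case, $\int|g_r|\sim5r/3$ and $\frac12\int g_r^2\sim r$ as $r\to0$. So for small $s_0$ and all $j\ge2$,
$$
\sum_{k\ge1}|1.01\,\hat g_r(k)|^j\le1.1s\,(1.7s)^{j-2}.
$$
On the other hand, $\mu_k(s)\ge m_k:=2s(1-\pi^2k^2s^2/3)_+$. As $s\to0$, Riemann sums give
$$
\sum m_k^2\sim\frac{32\sqrt3}{15\pi}\,s>1.17s,\qquad\frac{\sum m_k^3}{\sum m_k^2}\sim\frac{12}7s>1.71s .
$$
By Jensen's inequality, $\sum\mu_k^j\ge1.1s(1.7s)^{j-2}$ for all $j\ge2$ if $s_0$ is small. Comparing power series again gives \eqref{light}.

For $u\le a$, the absolute weights in \eqref{avg} have total mass at most $2a^2/s^2-1$. Hence
$$
R_N^*(a)\le\Big(\frac{2a^2}{s^2}-1\Big)y+2(|R_N(s)|-y)_++3\int_0^a(|W_N(r)|-y)_+\frac{dr}r .
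$$
For $r<se^{-30L}$ use $\E|W_N(r)|\ll\sqrt r$. The other values of $r$ have logarithmic measure $O(L)$, and for them we use \eqref{app}, \eqref{light} and $z_+\le e^{tz}/t$. The term with $R_N(s)$ is handled by \eqref{app}.
\end{proof}

\begin{lem}[Tails of the supremum]\label{l:sup}
Under the assumptions of Lemma \ref{l:tail}, fix $A\ge1$ and let $s\le a\le\min((1+A/L)s,1/2)$. Then
$$
\E\big(R_N^*(a)-(1-A/L)x\big)_+\ll_A qx/L .
$$
In particular, $\p(R_N^*(s)>x)\asymp\p(R_N(s)>x)\asymp q$.
\end{lem}

\begin{proof}
Suppose first that $s\le s_0$. There is an absolute $c>0$ with $\widetilde K((1+c)t)\le K(t)$; in the Poisson case this uses $t\ll N$. Apply Lemma \ref{l:W} with $(1+c)t$ in place of $t$ and with $y=(1-6A/L)x$. Note that $(2a^2/s^2-1)y\le(1-A/L)x$ and $t(x-y)\ll_A1$. By Lemma \ref{l:tail}, the resulting bound is
$$
\ll_A\frac qt+\frac Lt\,e^{-J(x)-ctx}+\sqrt s\,e^{-15L}\ll\frac qt\asymp\frac{qx}L .
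$$

Now let $s>s_0$, and put $\mu=\mu_1(s)\asymp1$. As $tK'(t)\asymp L$ is large, we have $1/(2\mu)<t<1/\mu$, and so $x\asymp L$. Since $Y\ge\mu Z_1-1$, Lemma \ref{l:tail} gives $q\gg e^{-x/\mu}$. Put $y=(1-A/L)x=x-O_A(1)$. We must show that $\E(R_N^*(a)-y)_+\ll_Aq$. The function
$$
\mu_1(r)=\frac2\pi\sin(\pi r)\prod_{j\ge1}\Big(1+\frac{r(1-r)}{j(j+1)}\Big)
$$
is strictly increasing on $(0,1/2]$, so $K_{N,s_0/2}(\pm1/\mu)\ll1$. Lemma \ref{l:W} at the scale $s_0/2$, with parameter $1.01/\mu$, therefore bounds the contribution of $r\le s_0/2$ by $O_A(q)$.

For the remaining range let $\nu_k=\max_{s_0/2\le r\le a}\mu_k(r)$. There $-1\le R_N(r)\le\sum\nu_k|\alpha_k|^2$. We have $\nu_1=\mu+O_A(1/L)$. Since $\mu_k(r)/\mu_1(r)=\sin^2(\pi kr)/(k\sin\pi r)^2$, we also have $\nu_k/\nu_1\le\min(1-c,Ck^{-2})$ for $k\ge2$, with absolute $c,C>0$. Integrating over $Z_1$ first gives
$$
\E\Big(\sum_k\nu_kZ_k-y\Big)_+\le\nu_1e^{-y/\nu_1}\prod_{k\ge2}(1-\nu_k/\nu_1)^{-1}\ll_Ae^{-x/\mu}.
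$$
Lemma \ref{l:G} transfers this bound to $\sum\nu_k|\alpha_k|^2$.

The last assertion follows from Markov's inequality and Lemma \ref{l:tail}.
\end{proof}

\section{Almost sure behavior of $V_N(s)$. Proof of Theorem \ref{th1}, convergence part}\label{s:conv}

\begin{lem}[Maximal inequality]\label{l:doob}
Let $F_n$ be the supremum of $|R_n(r)|$, or of $-R_n(r)$, over a fixed interval of scales $r$. Let $2\le m\le M$ and $\gamma=\frac{M(M-1)}{m(m-1)}$. For $0<y<x$,
$$
\p\Big(\max_{n\le M}nF_n>mx\Big)\le\frac{\gamma}{x-y}\,\E(F_m-y/\gamma)_+ .
$$
\end{lem}

\begin{proof}
As a supremum of martingales, $nF_n$ is a submartingale. By Doob's inequality the probability is at most $\E(MF_M-my)_+/(mx-my)$. Now $MR_M(r)$ is $\gamma$ times the average of $mR_m(r)$ over all subsamples of size $m$. Apply Jensen's inequality.
\end{proof}

Assume that $\p(A_n)\le p_n$ and $\sum\kappa_np_n/n<\infty$. We may add $(\log n)^{-2}$ to $p_n$. Since $(p_n)$ is monotone and $\sum p_n/n<\infty$, we then have
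\begin{equation}\label{prange}
e^{-2L_n}\le p_n\ll e^{-L_n}.
\end{equation}

We may also assume that $s_n\ge n^{-3}$. Indeed, $A_n$ is determined by the interpoint distances in $[0,s_n]$. If $s_n<n^{-3}$, there are none with probability at least $1-1/n$, so by \eqref{prange} the event $A_n$ requires such a distance. By the Borel--Cantelli lemma along powers of two, almost surely the first $n$ points are more than $n^{-3}$ apart for all large $n$. We therefore discard the events with $s_n<n^{-3}$ and replace $s_n$ by $\max(s_n,n^{-3})$. This changes $\kappa_n$ by a bounded factor.

\begin{lem}[Short blocks]\label{l:block}
Let $\mathcal N$ be a finite set of remaining indices, with least element $N$. If $\log(n/s_n)$ varies by at most $1/\kappa_N$ on $\mathcal N$, then $\p(\bigcup_{n\in\mathcal N}A_n)\ll p_N$.
\end{lem}

\begin{proof}
Write $M=\max\mathcal N$ and $\kappa=\kappa_N$. By monotonicity, each of $\log n$ and $\log s_n$ varies by at most $1/\kappa$. So the pairs $(n,s_n)$ are either all dense or all sparse.

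\emph{Dense blocks.} Choose $m\in\mathcal N$ minimizing $m\eta_m$, and use the notation of Lemma \ref{l:tail} for $(m,s_m)$. That lemma and \eqref{prange} show that $J(\eta_m)\ge L_m/10$. Let $x\le\eta_m$ be maximal with $J(x)\le3L_m$. Then $q\ll p_N$: either $x=\eta_m$ and $q\ll\p(A_m)$, or $q\ll e^{-3L_m}$. The union is contained in
$$
\Big\{\max_{n\le M}nR_n^*(s_N)>mx\Big\}.
$$
Apply Lemma \ref{l:doob} with $y=(1-1/L)x$. Both $\gamma$ and $s_N/s_m$ are $1+O(1/L)$, so Lemma \ref{l:sup} bounds the probability by $O(q)$.

\emph{Sparse blocks.} By Lemma \ref{l:pp}, $T_n(s_n)=0$ with probability at least $e^{-L/1000}$. On that event $R_n(r)$ takes its least possible value for every $r\le s_n$. By \eqref{prange} these values are at least $-\eta_n$, so only upward deviations matter. By \eqref{RT},
$$
A_n=\{2T_n(r)>d_nr+z_n\text{ for some }r\le s_n\}.
$$
For the event defined by $R_n^*$ we take $z_n=n\eta_n$ and $d_n=n(n-1)-z_n$. For the other event we take $d_n=0$ and $z_n=n(n-1)s_n+n\eta_n(1-s_n)$, using that $T_n$ is non-decreasing.

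Any $A_n$ with $z_n>4C_0\kappa$ requires more than $C_0\kappa$ distances in $[0,s_N]$ among the first $M$ points. By Lemma \ref{l:pp} and \eqref{poi}, this has probability $O(p_N)$. Among the other indices choose $m$ minimizing $z_m$, and put $\theta=e^{3/\kappa}$ and $\lambda=m(m-1)$. For these indices $s_n\le\theta s_m$ and $d_n\ge d_m/\theta$, so the union of their events lies in
$$
\{2T_M(r)>d_mr/\theta+z_m\text{ for some }r\le\theta s_m\}.
$$
Also $M(M-1)\le\theta\lambda$.

Let $H(\lambda')$ be the probability that a Poisson process of intensity $\lambda'$ on $[0,s_m]$, taken as the set of distances, satisfies the condition defining $A_m$. By Lemma \ref{l:pp}, $H(\lambda)\ll p_N$. By the same lemma and rescaling by $\theta$, the last displayed event has probability at most $H(\theta^2\lambda)+O(N^{-1/2})$. On configurations with at most $C_0\kappa$ points, the likelihood ratio of the intensities $\theta^2\lambda$ and $\lambda$ is at most $\theta^{2C_0\kappa}=e^{6C_0}$. Hence \eqref{poi} gives
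\[
H(\theta^2\lambda)\le e^{6C_0}H(\lambda)+e^{-5L}\ll p_N.\qedhere
\]
\end{proof}

It remains to count the blocks. Let $\mathcal C_j=\{n:j\le\log(n/s_n)<j+1\}$, and let $n_j$ be the least element of each nonempty $\mathcal C_j$. On $\mathcal C_j$ we have $\kappa_n\asymp\kappa_{n_j}$, so Lemma \ref{l:block} gives $\p(\bigcup_{n\in\mathcal C_j}A_n)\ll\kappa_{n_j}p_{n_j}$. We claim that
\begin{equation}\label{count}
\sum_{n_j\le N}\kappa_{n_j}\ll\sum_{n\le N}\frac{\kappa_n}n .
\end{equation}
Since $(p_n)$ is non-increasing, partial summation then gives $\sum_j\kappa_{n_j}p_{n_j}<\infty$, and the Borel--Cantelli lemma finishes the proof.

To prove \eqref{count}, let $h(y)=1+L_N/\log(e+L_Ne^{-y})$. This function is increasing, and $h(y+1)\le2h(y)$. Let $y(u)$ be piecewise linear with $y(\log n)=\log(n^2s_n)$, and let $\ell(u)=3u-y(u)$. Then $\ell(\log n)=\log(n/s_n)$, $\ell'\ge1$ and $|y'|\le2\ell'$. So $h(y)$ changes by a bounded factor when $\ell$ changes by $1$. As $\kappa_n\le h(y(\log n))$ for $n\le N$, the left side of \eqref{count} is
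$$
\ll L_N+\int h(y)\,d\ell=L_N+3\int h(y)\,du-\int h(y)\,dy,
$$
where $u$ runs from a fixed starting point to $\log N$. Because $y(\log N)\ge-\log N$, the last term, with its sign, is at most $\int_{-\log N}^{O(1)}h(y)\,dy\ll\log N$. For $\log n\ge\sqrt{\log N}$ we have $h(y(\log n))\le2\kappa_n$. Since $y'\le2$, it follows that
$$
\int h(y)\,du\ll L_N\sqrt{\log N}+\sum_{n\le N}\kappa_n/n .
$$
As $\kappa_n\ge1$, these bounds prove \eqref{count}.

\section{Almost sure behavior of $V_N(s)$. Proof of Theorem \ref{th1}, divergence part}

Let $\mathcal F_n=\sigma(X_1,\dots,X_n)$. The next lemma bounds correlations by the Hoeffding decomposition, as in \cite{DKS}. Its hypothesis is a quantitative form of noise sensitivity in the sense of \cite{BKS}.

\begin{lem}[Borel--Cantelli lemma for symmetric events]\label{l:BC}
Let $B_N\in\mathcal F_N$ be invariant under permutations of $X_1,\dots,X_N$, and let $1\le w_N\le\log N$. Suppose that for some fixed $\rho\in(0,1)$ and $c>0$,
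\begin{equation}\label{noise}
\E\big[\p(B_N\mid\mathcal F_{\lceil\rho N\rceil})^2\big]\ll e^{-cw_N}\p(B_N).
\end{equation}
If $\sum w_N\p(B_N)/N=\infty$, then almost surely infinitely many $B_N$ occur. For bounded $w_N$, condition \eqref{noise} is automatic.
\end{lem}

\begin{proof}
Let $v_{N,r}$ be the squared $L^2$ norm of the component of order $r$ in the Hoeffding decomposition of $\mathbf 1_{B_N}$. Then $\sum_rv_{N,r}=\p(B_N)$. By symmetry, the projection of this component onto $\mathcal F_n$ has squared norm $v_{N,r}\binom nr/\binom Nr$.

For $n=\lceil\rho N\rceil$ and $r\le\rho N/2$, the ratio of binomial coefficients is at least $(\rho/2)^r$. So for a small fixed $\delta>0$, \eqref{noise} gives $\sum_{r\le\delta w_N}v_{N,r}\ll e^{-cw_N/2}\p(B_N)$. Consequently
\begin{equation}\label{low}
\sum_{r\ge1}\frac{v_{N,r}}r\ll\frac{\p(B_N)}{w_N}.
\end{equation}
For any $n\le N$ the ratio is at most $(n/N)^r$, so
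$$
w_nw_N|\operatorname{Cov}(\mathbf 1_{B_n},\mathbf 1_{B_N})|\le\sum_{r=1}^n\Big(\frac nN\Big)^{r/2}\,\frac{w_n^2v_{n,r}+w_N^2v_{N,r}}2 .
$$
Let $\Sigma_M=\sum_{N\le M}w_N\mathbf 1_{B_N}/N$. For $1\le r\le N$ we have $\sum_nn^{-1}\min(n/N,N/n)^{r/2}\ll1/r$. Hence, by \eqref{low},
$$
\Var\Sigma_M\ll\sum_{N\le M}\frac{w_N^2}N\sum_{r\ge1}\frac{v_{N,r}}r\ll\E\Sigma_M .
$$
By Chebyshev's inequality $\Sigma_M\to\infty$ in probability, and by monotonicity also almost surely.
\end{proof}

Assume now that $\sum\kappa_Np_N/N=\infty$. If $\sum p_N/N=\infty$, apply the lemma with $w_N=1$. Otherwise monotonicity gives $\p(A_N)\ll e^{-L}$. The indices with $\p(A_N)<e^{-2L}$ contribute a convergent series, and for them we put $B_N=\emptyset$. For the other indices we find symmetric events $B_N\subset A_N$ with $\p(B_N)\asymp\p(A_N)$ which satisfy \eqref{noise} with $w_N=\kappa_N$.

Write $s=s_N$, $\kappa=\kappa_N$ and $n=\lceil\rho N\rceil$, where $\rho$ is a small absolute constant. If $B_N\subset B'\cup B''$ and $B'$ is independent of $\mathcal F_n$, then
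\begin{equation}\label{split}
\E\big[\p(B_N\mid\mathcal F_n)^2\big]\le\p(B_N)\p(B')+\p(B_N\cap B'').
\end{equation}

\emph{Dense indices.} Let $x=\eta_N$ and $B_N=\{R_N(s)>x\}$. By Lemma \ref{l:sup}, our bounds on $\p(A_N)$ force $L/10\le J(x)\le3L$, and then $\p(B_N)\asymp\p(A_N)$. Let $K'(t)=x$. Write $R_N(s)=R'+R''$, where
$$
R'=\E[R_N(s)\mid X_{n+1},\dots,X_N],\qquad R''=U_{N,n}(f_s).
$$
Take $B'=\{R'>x/2\}$ and $B''=\{R''>x/2\}$. Lemma \ref{l:tail} gives $x\gg\sqrt s$. By Jensen's inequality, \eqref{app} and $K(t/4)\le K(t)/16$,
$$
\p(B')\le\frac4x\,\E(R_N(s)-x/4)_+\ll e^{K(t/4)-tx/16}+N^{-1/30}\ll e^{-L/160}.
$$
If $\rho$ is small enough, then $\log\E e^{200tY^{(n)}}\le2K(t)$. In the Gaussian case this holds once $|\beta|,|\beta'|\le1/200$. In the Poisson case the left side is at most $3\rho K(200t)$, and $K(200t)\ll K(t)$ because $t\ll N$. So by \eqref{app} and \eqref{ps},
$$
\p(B'')\le\frac4x\,\E(R''-x/4)_+\ll e^{2K(t)-50tx}+N^{-1/30}\ll e^{-4L}.
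$$
Now \eqref{split} gives \eqref{noise}.

\emph{Sparse indices.} Take $B_N=A_N$. We may assume that $\kappa\ge100$. Put $\tau=N^2s$, so that $\tau\le\kappa/1000$ by \eqref{ktau}, and put $j=\lfloor\kappa/10\rfloor$. By Lemma \ref{l:pp}, exactly $j$ distances lie in $[0,s/2]$ with probability at least
$$
e^{-\tau}\Big(\frac{\tau}{3j}\Big)^j-O(N^{-1/2})\ge\exp\Big(-\tau-\frac\kappa{10}\log\frac L\tau\Big)-O(N^{-1/2})\ge e^{-L/4}.
$$
On this event $N(1-s)R_N(s)\ge j-\tau>\kappa/20$. As $\p(A_N)\ll e^{-L}$, we must have $N(1-s)\eta_N\ge\kappa/20$.

Let $D$ be the number of distances in $[0,s]$. By \eqref{RT}, $N(1-s)R_N^*(s)\le\max(2D,\tau)$, so $A_N$ implies $D>\kappa/40$. Write $D=D'+D''$, where $D'$ counts the pairs among $X_{n+1},\dots,X_N$. Take $B'=\{D'>\kappa/100\}$ and $B''=\{D''>\kappa/100\}$. Lemma \ref{l:pp} gives
$$
\p(B')\le(100e\tau/\kappa)^{\kappa/100}+O(N^{-1/2})\ll e^{-\kappa/100}.
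$$
Apply Lemma \ref{l:pp} once more, with the points in reverse order. In the Poisson model $A_N$ depends only on $\Pi_N$. Given $\Pi_N$, its points are counted by $D''$ independently, each with probability at most $3\rho$. So by \eqref{poi},
$$
\p(A_N\cap B'')\ll e^{-5L}+2^{C_0\kappa}(3\rho)^{\kappa/100}\,\p(A_N)\ll e^{-\kappa}\,\p(A_N)
$$
if $\rho$ is small enough. Again \eqref{split} gives \eqref{noise}. Lemma \ref{l:BC} now completes the proof of Theorem \ref{th1}.

\section{Proofs of Theorems \ref{th2} and \ref{th3}}

Since $\phi$ has bounded variation, in the Gaussian case we have
\begin{equation}\label{riem}
K\big((1-s)\theta/s\big)=\sum_{k\ge1}\psi(2\theta\phi(ks))=\Lambda(\theta)/s+O(1),
\end{equation}
locally uniformly in $\theta<1/2$. The same holds for the first two derivatives in $\theta$. Moreover $\Lambda'$ maps $(-\infty,1/2)$ increasingly onto $(-1,\infty)$, because $\int_0^\infty\phi=1/2$ and $1-\phi(v)\asymp v^2$ near $0$.

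\begin{proof}[Proof of Theorem \ref{th2}]
Put $I=I(\eta)$ and $p(s)=\sqrt s\,e^{-I/s}$, which is increasing in $s$. Suppose first that $I/(2L)\le s_N\le2I/L$. The event \eqref{ev} contains $\{R_N(s_N)>(\eta+s_N)/(1-s_N)\}$ and is contained in $\{R_N^*(s_N)>\eta-s_N\}$. For $x=\eta+O(s_N)$, \eqref{riem} gives $J(x)=I/s_N+O(1)$ and $t\sigma\asymp s_N^{-1/2}$. By Lemma \ref{l:sup}, both events have probability $\asymp p(s_N)$. Since $\kappa_N\asymp L$, the result follows from Theorem \ref{th1}.

For the sequence $I/(2L)$ the series converges, so almost surely \eqref{ev} holds only finitely often. Hence replacing any $s_N$ by $\max(s_N,I/(2L))$ affects neither side of the assertion. This proves the theorem whenever $s_N\le2I/L$ for all large $N$.

Otherwise put $s_N'=\min(s_N,2I/L)$. Then $p(s_N')$ is non-increasing and $p(s_N')\log N$ is unbounded, so the series for $s_N'$ diverges. Thus almost surely \eqref{ev} holds infinitely often for $s_N'$. Both statements carry over to the larger sequence $s_N$.
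\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Fix a small $\eps>0$, on which implied constants may depend. We have $K(t)\gg st^2$ for all $t>0$, and $K(-t)\gg st^2$ for $0<t\le\min(1/s,N)$. Since $K(-t)/t$ is increasing, this gives
\begin{equation}\label{blow}
b_N^+\gg\sqrt{sL},\qquad b_N^-\gg\min(\sqrt{sL},1,Ns).
\end{equation}
Letting $t\to\infty$ shows that $b_N^-\le1$ in the Gaussian case and $b_N^-\le Ns$ in the Poisson case. If $N^2s\le L$, then $b_N^-=Ns$, because $\Lambda_0(-\theta)\ge\theta-1$.

For $b=b_N^\pm$, choose $t$ with $L+K(\pm t)\le(1+\eps/2)tb$. Then
\begin{equation}\label{cher}
tb\ge L/2,\qquad K(\pm t)-(1+\eps)tb\le-(1+\eps/4)L .
\end{equation}

\emph{The bound for $R_N^*$.} By \eqref{blow} and \eqref{cher},
$$
\p\big(R_N^*(s)>(1+2\eps)b_N^+\big)\ll e^{-(1+\eps/4)L}.
$$
For $s\le s_0$ this follows from Lemma \ref{l:W} with $y=(1+\eps)b_N^+$, since $\widetilde K\le K$. For $s>s_0$ it follows from Lemma \ref{l:sup}. Theorem \ref{th1} gives $\limsup R_N^*(s)/b_N^+\le1+2\eps$ almost surely.

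\emph{The bound for $-R_N$.} If $N^2s\le L$, then $-R_N(s)\le Ns=b_N^-$ by \eqref{RT}. Split the other indices in each set $\mathcal C_j$ of Section \ref{s:conv} into $O(L^2)$ blocks on which $\log(n/s_n)$ varies by at most $\delta=L^{-2}$. Here $L=\log j+O(1)$. In a block, choose $m$ minimizing $mb_m^-$, and write $s=s_m$ and $b=b_m^-$. Let $F_n$ be the supremum of $-R_n(r)$ over $r\le1/2$ with $|\log(r/s)|\le\delta$. By \eqref{avg}, for $y>0$,
$$
F_m\le e^{2\delta}(1+\eps)b+6\delta y+2\big(-R_m(s)-(1+\eps)b\big)_++3\int(|W_m(r)|-y)_+\frac{dr}r,
$$
where the integral is over the same values of $r$.

The variable $\widetilde W(r)$ has variance $O(s)$, and its coefficients or jumps are $O(\sqrt s)$. Thus $\E e^{c|\widetilde W(r)|/\sqrt s}\ll1$ for an absolute $c>0$. Take $y=3L\sqrt s/c$. By \eqref{blow} we have $b\gg\sqrt s$, so $\delta y=o(b)$. Now \eqref{app} and \eqref{cher} give
$$
\E(F_m-(1+2\eps)b)_+\ll b\,e^{-(1+\eps/4)L}.
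$$
By Lemma \ref{l:doob}, the probability that $-R_n(s_n)>(1+4\eps)b_n^-$ somewhere in the block is $O(j^{-1-\eps/4})$. This is summable over all blocks, so $\liminf R_N(s_N)/b_N^-\ge-1-4\eps$ almost surely.

\emph{Both bounds are attained.} By Lemma \ref{l:BC} with $w_N=1$, it suffices to show, for $b=b_N^\pm$, that
\begin{equation}\label{att}
\p\big(\pm R_N(s)>(1-3\eps)b\big)\gg e^{-L}.
\end{equation}
We may pass to subsequences for this purpose. For the plus sign in the Gaussian case, $J(b)\le L$ and convexity give $J((1-\eps)b)\le(1-\eps)L$. So Lemma \ref{l:tail} proves \eqref{att}.

In the other cases let $x=(1-\eps)b$, choose $t>0$ with $\pm K'(\pm t)=x$, and put $\sigma^2=K''(\pm t)$. Suppose that $\sigma+\sqrt s=o(b)$. Chebyshev's inequality under the tilted measure and the definition of $b$ give
$$
\p(|{\pm Y}-x|\le\eps b)\ge\tfrac12e^{K(\pm t)-tb}\ge\tfrac12e^{-L}.
$$
Then \eqref{att} follows from \eqref{transfer} and \eqref{app}.

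For the plus sign in the Poisson case, the jumps are at most $2/N$, so $\sigma^2\le2x/N+2s$. Splitting the infimum at $\theta=2\log(e+L/(N^2s))$ shows that
$$
Nb=\inf_{\theta>0}\frac{L+N^2s\Lambda_0(\theta)}\theta\gg\kappa_N-1\to\infty .
$$
Together with \eqref{blow}, this gives $\sigma+\sqrt s=o(b)$.

For the minus sign, $\sigma^2\le\Var Y\ll s$. So \eqref{blow} suffices if $s\to0$ and $N^2s\to\infty$. If $s\gg1$, then $b\le1$ and $Y+1\ll\sum k^{-2}Z_k$. Hence $Y<-1+\eps$ with probability $\gg1$, and \eqref{att} follows. If $N^2s\ll1$, then $T_N(s)=0$ with probability $\gg1$, and on this event $-R_N(s)\sim Ns=b$. This proves \eqref{att} in every case.

\emph{The normalizations.} In (a) we have $b_N^+\ge\mu_1L$, because $K(t)=\infty$ for $t\ge1/\mu_1$. The matching upper bound follows from $K((1-\eps)/\mu_1)\ll1/s=o(L)$. Since $\mu_k\ll1/(sk^2)$, we also have $K(-t)=t-O(\sqrt{t/s})$, whence $b_N^-\ge1-O(1/(sL))$.

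The function $(L+K(\pm t))/t$ is unimodal. So (b) follows from \eqref{riem}, and (c) follows from $K(\pm t)\sim\frac23st^2$ for $t\asymp\sqrt{L/s}$. In (d) and (e) we have exactly
$$
b_N^\pm=Ns\inf_{\theta>0}\frac{z+\Lambda_0(\pm\theta)}\theta,\qquad z=\frac L{N^2s}.
$$
The infimum is concave, and hence continuous, in $z>0$. For the plus sign it is asymptotic to $2z/\log z$ as $z\to\infty$, because $\log\Lambda_0(\theta)\sim2\theta$.
\end{proof}

Finally we prove \eqref{floor}. For $s_N=N^{-2}(\log N)^{-\alpha}$ we have $\kappa_N\asymp1$. For fixed $y>0$, Lemma \ref{l:pp} gives $\p(T_N(s_N)>y)\asymp(\log N)^{-\alpha(\lfloor y\rfloor+1)}$. By Theorem \ref{th1}, almost surely $T_N(s_N)>y$ holds infinitely often if $y<\lfloor1/\alpha\rfloor$, and finitely often otherwise. Now \eqref{floor} follows from \eqref{RT}.

\end{document}
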